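\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cJ{{\cal J}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\cQ{{\cal Q}}
\def\cW{{\cal W}}
\def\fm{{\mathfrak m}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\newtheorem*{defi}{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{\bf The Poincar\'e Problem for Subvarieties of Small Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a smooth subvariety of dimension $n$ and codimension $c$ in complex projective space, invariant under a foliation or Pfaff field of degree $m$ that does not vanish on it. We bound the degree of $V$ in terms of $m$, $n$ and $c$ when $c\le n-2$, without assuming that $V$ is a complete intersection, and we show that no bound exists when $c>n$. For fields of rank $n$ a bound exists if and only if $c\le n$. For any rank and $c\le n$ we prove that $V$ lies on a hypersurface whose degree is at most linear in $m$. For complete intersections with arbitrary singularities, invariant under a vector field, we give a sharp bound in terms of a local invariant.
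\end{abstract}

\section*{Introduction}

A foliation of the projective plane has a degree $m$, the number of its tangencies with a general line. Poincar\'e \cite{Po} asked for a bound on the degree of its invariant algebraic curves. The curves $y^p=x^q$, which are invariant under linear vector fields, show that some hypothesis is needed. The bound $m+2$ holds if the curve has only nodes \cite{CL}, or if it contains no dicritical singularity of the foliation \cite{Ca}.

The question makes sense in every dimension. A {\em Pfaff field} of rank $r$ and degree $m\ge 0$ on $\PP^N$ is a non-zero map
\[
\eta\colon \Omega^r_{\PP^N}\longrightarrow \cO_{\PP^N}(m-r).
\]
Every foliation of dimension $r$ defines one, and for $r=1$ we speak of a {\em vector field}. A reduced subscheme $V$ of pure dimension $n\ge r$ is {\em invariant} if $\eta|_V$ factors through $\Omega^r_V$. The {\em Poincar\'e problem} asks for a bound on $\deg V$ in terms of $m$ when $\eta|_V\ne0$. Bounds are known for smooth hypersurfaces \cite{So1} and for hypersurfaces with normal crossings \cite{BM}; see also \cite{EK}. In higher codimension there are results for smooth complete intersections \cite{So2,OP}, for curves \cite{Es,CHPSU}, and for arithmetically Cohen-Macaulay schemes with $r=n$, where the bound involves the regularity of the singular locus \cite{CE}. Corr\^ea and Jardim \cite{CJ} bound the sectional genus of $V$ under a stability hypothesis on its tangent sheaf. A survey is given in \cite{Co}. Smoothness alone is not enough, since $\PP^3$ contains smooth monomial curves of every degree.

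Here we ask in which codimensions $c=N-n$ smoothness is enough. Put $t=m+n-r+1$. We prove that a smooth invariant variety satisfies
\[
\deg V\le 1+t+\dots+t^c
\]
if $c\le n-2$, and also if $c\le n$ and $r=n$ (Theorem~\ref{tSmooth}). The exponent $c$ is optimal. For $c>n$ there is no bound, whatever the rank (Example~\ref{eScroll}). This settles the problem for smooth varieties when $r=n$, and for all ranks outside the two codimensions $n-1$ and $n$. In these two codimensions we show that $V$ lies on a hypersurface of degree at most $C(n)\,t$. It follows that $\deg V$ is bounded if $V$ is maximal among the proper irreducible invariant subvarieties. For $r<n$ and $c\in\{n-1,n\}$ we do not obtain a bound on $\deg V$ without this maximality.

The statement on hypersurfaces comes from a result which does not involve foliations (Theorem~\ref{tHyp}). In particular, a smooth $n$-fold in $\PP^{2n}$ which is not of general type lies on a hypersurface of degree bounded in terms of $n$. The closest earlier results are the bounds on the degree of varieties not of general type due to Ellingsrud and Peskine for surfaces in $\PP^4$ \cite{EP}, to Braun, Ottaviani, Schneider and Schreyer for threefolds in $\PP^5$ \cite{BOSS}, and to Schneider for $c\le n-2$ \cite{Sch}.

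For vector fields we also allow singularities. If $V$ is any reduced complete intersection of multidegree $(d_1,\dots,d_c)$, then $\sum(d_i-1)\le (m+n)/\varepsilon(V)$, where $\varepsilon(V)\in(0,1]$ is a threshold attached to the Jacobian ideal (Corollary~\ref{cCI}). Only the worst singular point enters this bound, and equality holds for cones.

The proofs run along the following lines. Contraction of $n$-forms with $\eta$ and the vanishing theorem of Bogomolov and Sommese show that $K_V-(m-r)H$ is not big, where $H$ is the hyperplane class. Brunella and Mendes \cite{BM} use logarithmic forms on the ambient space in a similar way. For $c\le n-2$ this bounds $K_V$, and Schneider's argument with the self-intersection formula then bounds the degree. For $c\ge n-1$ the class $K_V$ need not be proportional to $H$, and we work with the Harder-Narasimhan slopes $\mu_1\le\dots\le\mu_c$ of the normal bundle. Siu's criterion for bigness, applied on the tangent variety of $V$, bounds the product $\mu_2\cdots\mu_c$ from below. Counting forms by their order of vanishing along $V$ bounds the same product from above. The two estimates are compatible only if $V$ lies on a hypersurface of low degree.

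Section~\ref{sSlopes} contains these estimates and Theorem~\ref{tHyp}. They are applied to Pfaff fields in Section~\ref{sSmooth}. Singular varieties are treated in Section~\ref{sSing}, which ends with the examples.

\section{The Slopes of the Normal Bundle}\label{sSlopes}

We work over $\CC$. In this section $V\subset\PP^N$ is a smooth connected variety of dimension $n$, degree $d$ and codimension $c$, with $1\le c\le n$. The letter $C$ stands for positive constants which depend only on $n$. A divisor class and its pull-backs are denoted by the same symbol.

We need the following standard facts about a smooth projective variety of dimension $k$.
\begin{enumerate}
\item[(P1)] (Khovanskii, Teissier \cite[\S1.6]{La}) Let $A$ and $B$ be nef $\QQ$-divisors with $B^k>0$. If $AB^{k-1}\le aB^k$, then $A^iB^{k-i}\le a^iB^k$ for $0\le i\le k$.
\item[(P2)] (Siu \cite[Theorem 2.2.15]{La}) If $A$ and $B$ are nef $\QQ$-divisors and $B-A$ is not big, then $B^k\le k\,B^{k-1}A$.
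\item[(P3)] A product of total degree $k$ of nef divisors and Schur classes of globally generated vector bundles is non-negative. Indeed, a product of such Schur classes is represented by an intersection of pull-backs of general Schubert varieties.
\end{enumerate}
The Chern classes $c_e(\cF)$ are Schur classes, and so are the Segre classes, defined by $\sum(-1)^es_e(\cF)=c(\cF)^{-1}$. The power $c_1(\cF)^e$ is a combination of all Schur classes of degree $e$ with positive integer coefficients. Hence a product as in (P3) does not decrease when a factor $c_e(\cF)$ or $s_e(\cF)$ is replaced by $c_1(\cF)^e$.

\subsection{The Self-Intersection Formula}

Let $\cN$ be the normal bundle of $V$ and $\cE:=\cN(-1)$. Let $\cP$ be the bundle of first order principal parts of $\cO_V(1)$, which has rank $n+1$. The exact sequence
\begin{equation}\label{eJets}
0\longrightarrow \cE^*\longrightarrow \cO_V^{N+1}\longrightarrow \cP\longrightarrow 0
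\end{equation}
shows that $\cE$ and $\cP$ are globally generated. So are the divisor classes
\[
R:=c_1(\cE)=c_1(\cP)=K_V+(n+1)H,\qquad D:=c_1(\cN)=R+cH .
\]
Since $V$ has class $dH^c$ in $\PP^N$, the self-intersection formula \cite[Corollary 6.3]{Fu} reads
\begin{equation}\label{eSelf}
dH^c=c_c(\cN)=\sum_{i=0}^c c_i(\cE)H^{c-i}.
\end{equation}
If $c\le n-2$, then $H^2(V,\QQ)=\QQ H$ by Barth's theorem \cite[Theorem 3.2.1]{La}. The next lemma is essentially the argument of \cite{Sch}.

\begin{lemma}\label{lSchneider}
If $RH^{n-1}\le td$, then $d\le 1+t+\dots+t^c$.
\end{lemma}

\begin{proof}
Multiply (\ref{eSelf}) by $H^{n-c}$. By (P3) and (P1),
\[
d^2=\sum_{i=0}^c c_i(\cE)H^{n-i}\le\sum_{i=0}^c R^iH^{n-i}\le d\sum_{i=0}^c t^i. \qedhere
\]
\end{proof}

\subsection{Chern Numbers and Slopes}

The slope of a torsion free sheaf $\cF$ on $V$ is $c_1(\cF)H^{n-1}/(d\cdot\rank\cF)$, so that $\cO_V(1)$ has slope $1$. We write the Harder-Narasimhan filtration of $\cE$ as a chain of surjections of torsion free sheaves
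\[
\cE=\cQ_l\longrightarrow \cQ_{l-1}\longrightarrow\cdots\longrightarrow\cQ_1\longrightarrow \cQ_0=0 .
\]
The kernel $\cG_j$ of $\cQ_j\to\cQ_{j-1}$ is semistable. Let $g_j$ be its rank and let $\lambda_j$ be the slope of $\cG_j(1)$. Then $\lambda_1<\dots<\lambda_l$, and $\lambda_1\ge1$ because $\cG_1=\cQ_1$ is globally generated.

\begin{defi}
The {\em normal slopes} $1\le\mu_1\le\dots\le\mu_c$ of $V$ are the rational numbers $\lambda_j$, each repeated $g_j$ times.
\end{defi}

We have $DH^{n-1}=d(\mu_1+\dots+\mu_c)$. For a complete intersection the normal slopes are the degrees of the equations.

\begin{lemma}\label{lChern}
Let $i,a,b\ge0$ with $i\le c$ and $i+a+b=n$. Then
\[
c_i(\cE)D^aH^b\le C\,d\,\mu_c^a\prod_{j=c-i+1}^c\mu_j .
\]
\end{lemma}

\begin{proof}
Choose a birational morphism $\sigma\colon V'\to V$ from a smooth projective variety such that all the sheaves $\cQ_j':=\sigma^*\cQ_j/\text{torsion}$ are locally free. They are globally generated, and the kernel $\cG'_j$ of the surjection $\cQ'_j\to\cQ'_{j-1}$ is locally free of rank $g_j$. The class $M_j:=c_1(\cQ'_j)$ is nef. Outside a subset of codimension two in $V$ the map $\sigma$ is an isomorphism and $\cQ_j$ is locally free. Therefore
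\[
M_jH^{n-1}=c_1(\cQ_j)H^{n-1}\le c\lambda_jd .
\]
Consider the nef class
\[
A:=H+\frac{D}{\mu_c}+\sum_{j=1}^l\frac{M_j}{\lambda_j}.
\]
It satisfies $AH^{n-1}\le(1+c+c^2)d$, so $A^n\le Cd$ by (P1). Moreover the classes $A-H$, $\mu_cA-D$, $\lambda_jA-M_j$ and $\lambda_jA-M_{j-1}$ are nef.

By the Whitney formula,
\[
c_i(\sigma^*\cE)=\sum_{\substack{e_1+\dots+e_l=i\\ 0\le e_j\le g_j}}\ \prod_{j=1}^l c_{e_j}(\cG'_j),
\qquad
c_e(\cG'_j)=\sum_{h=0}^e(-1)^hc_{e-h}(\cQ'_j)\,s_h(\cQ'_{j-1}).
\]
Thus $c_i(\cE)D^aH^b$ is a signed sum of at most $C$ products of the kind described in (P3). Each of them lies between $0$ and a number
\[
D^aH^b\prod_j M_j^{e_j-h_j}M_{j-1}^{h_j}\ \le\ \mu_c^a\Bigl(\prod_j\lambda_j^{e_j}\Bigr)A^n .
\]
Since $e_j\le g_j$ and $\sum e_j=i$, the product $\prod\lambda_j^{e_j}$ is at most the product of the $i$ largest normal slopes.
\end{proof}

\subsection{The Tangent Variety}

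\begin{prop}\label{pLower}
Let $t\ge1$ be an integer such that $R-tH$ is not big. Then
\[
d\le C\,t\,\mu_2\cdots\mu_c .
\]
\end{prop}

\begin{proof}
Let $p\colon T=\PP(\cP)\to V$ be the bundle of one-dimensional quotients of $\cP$. It has dimension $2n$, and its fibres are the embedded tangent spaces of $V$. The tautological class $\xi$ is nef. By (\ref{eJets}) we have $p_*\xi^{n+i}=s_i(\cP)=c_i(\cE)$, which is zero unless $0\le i\le c$. Put
\[
\theta:=\mu_1/\mu_c\le 1,\qquad B:=\xi+H+\theta D,\qquad u:=2t+c+2 .
\]

We claim that $B-uH$ is not big. Otherwise, for some $k>0$ with $k\theta\in\ZZ$, the bundle
\[
S^k\cP\otimes\cO_V\bigl(k\theta D-k(u-1)H\bigr)
\]
has a non-zero section. Choose a generically bijective map $\cO_V^{n+1}\to\cP$. Its adjugate is an injection $\cP\to\cO_V(R)^{n+1}$, so $S^k\cP$ embeds in a sum of copies of $\cO_V(kR)$. Hence a positive multiple of $R+\theta D-(u-1)H$ is effective. Adding $(1-\theta)D$, we find that a positive multiple of
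\[
R+D-(u-1)H=2(R-tH)-H
\]
is effective. Then $R-tH$ is big, contrary to the hypothesis. This proves the claim, and (P2) gives
\begin{equation}\label{eSiu}
B^{2n}\le 2n\,u\,B^{2n-1}H .
\end{equation}

To estimate the left hand side, note that $H^cD^{n-c}\ge d\mu_c^{n-c}$. This is trivial for $c=n$. For $c=n-1$ it follows from $DH^{n-1}=d\sum\mu_j$. For $c\le n-2$ it holds because $D$ is numerically equivalent to $(\sum\mu_j)H$, by Barth's theorem. As $\xi$, $H$ and $D$ are nef, we may drop terms from the expansion of $B^{2n}$, and (\ref{eSelf}) yields
\begin{equation}\label{eLeft}
B^{2n}\ \ge\ \sum_{i=0}^c\xi^{n+i}H^{c-i}(\theta D)^{n-c}\ =\ d\,\theta^{n-c}H^cD^{n-c}\ \ge\ d^2\mu_1^{n-c}.
\end{equation}

On the other side, $B^{2n-1}H$ is a sum of at most $3^{2n-1}$ terms $\theta^ac_i(\cE)D^aH^b$ with $0\le i\le c$, $i+a+b=n$ and $b\ge1$. By Lemma~\ref{lChern} such a term is at most $Cd\mu_1^a\prod_{j>c-i}\mu_j$. We have $a\le n-1-i$ and $1\le\mu_1\le\mu_j$, so
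\[
\mu_1^a\prod_{j>c-i}\mu_j\ \le\ \mu_1^{n-1-c}\cdot\mu_1^{c-i}\prod_{j>c-i}\mu_j\ \le\ \mu_1^{n-1-c}\cdot\mu_1\mu_2\cdots\mu_c .
\]
Therefore
\begin{equation}\label{eRight}
B^{2n-1}H\le C\,d\,\mu_1^{n-c}\mu_2\cdots\mu_c .
\end{equation}
Insert (\ref{eLeft}) and (\ref{eRight}) in (\ref{eSiu}), divide by $d\mu_1^{n-c}$, and use $u\le(n+4)t$.
\end{proof}

\subsection{Hypersurfaces Containing $V$}

We now bound the same product from above. The method of counting sections on the infinitesimal neighbourhoods of $V$ goes back to Hartshorne \cite{Ha}. An inequality of similar shape, with degrees of equations in place of slopes, is due to Chardin and Philippon \cite{CP}.

\begin{prop}\label{pUpper}
Let $\alpha$ be the least degree of a hypersurface containing $V$. Then
\[
\alpha\,\mu_2\cdots\mu_c\le c\,\frac{N!}{n!}\,d .
\]
\end{prop}

\begin{proof}
Fix $k>0$ and filter the forms of degree $k$ by their order of vanishing $q$ along $V$. The $q$-th graded piece embeds in $H^0(V,S^q\cN^*(k))$.

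Let $I$ be the homogeneous ideal of $V$. It is prime of height $c$, so its symbolic powers satisfy $I^{(ce)}\subset I^e$ for all $e$, by the theorem of Ein, Lazarsfeld and Smith \cite{ELS}. A non-zero form of degree $k$ and order $q$ therefore has $k\ge\alpha\lfloor q/c\rfloor$. So only the orders $q\le ck/\alpha+c$ occur.

Let $V^\circ\subset V$ be the open set on which all $\cQ_j$ are locally free. Its complement has codimension at least two. On $V^\circ$ the bundle $\cN^*$ has an increasing filtration by the subbundles $\cQ_j(1)^*$, with quotients $\cG_j(1)^*$. In a local frame adapted to this filtration, give weight $\lambda_j$ to the vectors belonging to the $j$-th step. The monomials of degree $q$ and total weight at most $k$ span a subbundle $\cW_q$ of $S^q\cN^*|_{V^\circ}$, which does not depend on the frame. Its rank is
\[
w_q=\#\Bigl\{a\in\ZZ_{\ge0}^c\ :\ \sum a_j=q,\ \ \sum a_j\mu_j\le k\Bigr\}.
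\]
The quotient of $S^q\cN^*(k)$ by $\cW_q(k)$ is an iterated extension of bundles
\[
\cO(k)\otimes\bigotimes_{j}S^{q_j}\bigl(\cG_j(1)^*\bigr)\qquad\text{with}\quad\sum q_j\lambda_j>k .
\]
In characteristic zero, tensor products and symmetric powers of semistable sheaves are semistable modulo torsion \cite[Theorem 3.1.4]{HL}. The reflexive extensions of these bundles to $V$ are thus semistable of negative slope, and so the bundles have no sections on $V^\circ$.

It follows that the subsheaf $\cF\subset S^q\cN^*(k)$ generated by the global sections has rank at most $w_q$. By (\ref{eJets}) it embeds in a sum of copies of $\cO_V(k-q)$, hence in a sum of copies of $\cO_V(k)$. The projection to a suitable set of $\rank\cF$ summands is still injective on $\cF$. Hence
\[
h^0\bigl(S^q\cN^*(k)\bigr)=h^0(\cF)\le w_q\,h^0\bigl(\cO_V(k)\bigr).
\]
We sum over $q\le ck/\alpha+c$. Every vector $a$ that is counted satisfies $a_1\le ck/\alpha+c$ and $a_j\le k/\mu_j$ for $j\ge2$. This gives
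\[
\binom{N+k}{N}\le\Bigl(\frac{ck}{\alpha}+c+1\Bigr)\prod_{j=2}^c\Bigl(\frac{k}{\mu_j}+1\Bigr)\cdot h^0\bigl(\cO_V(k)\bigr).
\]
Since $h^0(\cO_V(k))=dk^n/n!+O(k^{n-1})$, the assertion follows on dividing by $k^N$ and letting $k\to\infty$.
\end{proof}

\begin{theorem}\label{tHyp}
For each $n$ there is a constant $C(n)$ with the following property. Let $V\subsetneq\PP^N$ be a smooth connected variety of dimension $n$ with $N\le2n$, and let $t\ge1$ be an integer such that $K_V+(n+1-t)H$ is not big. Then $V$ lies on a hypersurface of degree at most $C(n)\,t$.
\end{theorem}

\begin{proof}
By Propositions~\ref{pUpper} and~\ref{pLower} we have $\alpha\,\mu_2\cdots\mu_c\le C\,t\,\mu_2\cdots\mu_c$.
\end{proof}

Taking $t=n+1$ we obtain:

\begin{corol}
A smooth connected $n$-fold $V\subsetneq\PP^N$, $N\le 2n$, which is not of general type lies on a hypersurface of degree at most $(n+1)C(n)$.
\end{corol}

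\section{Smooth Invariant Varieties}\label{sSmooth}

Pfaff fields enter through the theorem of Bogomolov and Sommese \cite[Corollary 6.9]{EV}. It states that if $Y$ is a smooth projective variety and $E$ a reduced divisor with simple normal crossings, then a line bundle with a non-zero map to $\Omega^p_Y(\log E)$ has Iitaka dimension at most $p$. In particular such a line bundle is not big if $p<\dim Y$.

\begin{prop}\label{pNotBig}
Let $V\subset\PP^N$ be smooth and connected of dimension $n$, invariant under a Pfaff field $\eta$ of rank $r$ and degree $m$ with $1\le r\le n$ and $\eta|_V\ne0$. Put $t:=m+n-r+1$ and $R:=K_V+(n+1)H$. Then $R-tH$ is not big. If $r=n$, then $tH-R$ is effective.
\end{prop}

\begin{proof}
The field induces a non-zero section of
\[
(\Omega^r_V)^*(m-r)\cong\Omega_V^{n-r}\otimes\cO_V\bigl(-K_V+(m-r)H\bigr),
\]
that is, a non-zero map $\cO_V(R-tH)\to\Omega^{n-r}_V$. Both assertions follow.
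\end{proof}

\begin{lemma}\label{lHull}
Let $V\subset\PP^N$ be an irreducible variety which is invariant under a Pfaff field $\eta$ of degree $m$ and lies on a hypersurface of degree $\alpha$. Then $V$ is contained in an irreducible invariant variety $W\ne\PP^N$ whose degree is bounded in terms of $N$, $m$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\eta$. Choose a standard affine chart meeting $V$, with coordinates $x_1,\dots,x_N$, and let $g$ be the equation of the hypersurface in this chart. An irreducible variety meeting the chart is invariant if and only if its affine ideal is stable under the derivations
\[
f\longmapsto\eta(dx_{i_1}\wedge\dots\wedge dx_{i_{r-1}}\wedge df).
\]
Let $\mathfrak a$ be the ideal generated by $g$ and its iterated images under these derivations. It is non-zero and contained in the ideal of $V$.

Carry out the same construction with the coefficients of $g$ and $\eta$ as indeterminates. The resulting ideal is generated by finitely many of the iterated images, by Hilbert's basis theorem. By specialization, $\mathfrak a$ is generated in degrees bounded in terms of $N$, $m$ and $\alpha$. By B\'ezout's theorem the components of its zero set have bounded degree. In characteristic zero, a derivation which preserves an ideal preserves its minimal primes \cite{Se}. So we may take for $W$ the closure of a component containing the affine part of $V$.
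\end{proof}

\begin{theorem}\label{tSmooth}
Let $V\subset\PP^N$ be a smooth connected variety of dimension $n$ and codimension $c\ge1$. Assume that $V$ is invariant under a Pfaff field $\eta$ of rank $r$ and degree $m$ with $1\le r\le n$ and $\eta|_V\neq0$, and put $t:=m+n-r+1$.
\begin{enumerate}
\item If $c\le n-2$, or if $c\le n$ and $r=n$, then
\[
\deg V\le 1+t+\dots+t^c .
\]
\item If $c\le n$, then $V$ lies on a hypersurface of degree at most $C(n)\,t$.
\item If $c\le n$, then $V$ lies in an irreducible invariant variety $W\ne\PP^N$ whose degree is bounded in terms of $N$ and $m$. In particular $\deg V$ is bounded in these terms if $V$ is maximal among the proper irreducible invariant subvarieties.
\end{enumerate}
\end{theorem}

\begin{proof}\hfill
\begin{enumerate}
\item If $c\le n-2$, then $R$ is numerically equivalent to a multiple $\rho H$ by Barth's theorem, and $\rho\le t$ by Proposition~\ref{pNotBig}. If $r=n$, then $tH-R$ is effective by the same proposition. In both cases $RH^{n-1}\le t\deg V$, and Lemma~\ref{lSchneider} applies.
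\item Combine Proposition~\ref{pNotBig} with Theorem~\ref{tHyp}.
\item This follows from Part 2 and Lemma~\ref{lHull}.\qedhere
\end{enumerate}
\end{proof}

Together with Example~\ref{eScroll} below this gives:

\begin{corol}
Fix $n,c\ge1$. The degree of a smooth connected $n$-fold in $\PP^{n+c}$, invariant under a Pfaff field of rank $n$ which does not vanish on it, can be bounded by a function of the degree of the field if and only if $c\le n$.
\end{corol}

\section{Singular Invariant Varieties}\label{sSing}

From now on $V\subset\PP^N$ is a reduced local complete intersection of pure dimension $n\ge1$ and codimension $c\ge1$. It may be reducible, and its singular locus may have any dimension. Let $\omega_V$ be its dualizing sheaf and $\cJ\subset\cO_V$ its Jacobian ideal, which is generated locally by the $c\times c$ minors of the Jacobian matrix of $c$ equations. By the adjunction formula, the natural map $\Omega^n_V\to\omega_V$ has image $\cJ\omega_V$.

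Let $\pi\colon Y\to V$ be a resolution of a component of $V$, and let $F\subset Y$ be a prime divisor which maps into $\Sing V$. In affine coordinates near the generic point of $\pi(F)$ put
\[
j_F:=\ord_F\cJ>0,\qquad a_F:=1+\min_{i_1<\dots<i_n}\ord_F\pi^*(dx_{i_1}\wedge\dots\wedge dx_{i_n}).
\]
The number $a_F-1$ is the Mather discrepancy of $F$ \cite{dFEI}. A local generator of $\omega_V$ pulls back to a rational $n$-form of order $a_F-1-j_F$ along $F$.

\begin{defi}
The {\em Jacobian threshold} $\varepsilon(V)$ is the infimum of the number $1$ and all the quotients $a_F/j_F$.
\end{defi}

Thus $\varepsilon(V)=1$ if $V$ is smooth, has normal crossings, or is log canonical.

\begin{lemma}\label{lEps}\hfill
\begin{enumerate}
\item We always have $\varepsilon(V)>0$.
\item Let $V$ have isolated singularities. If $j_F\le\kappa\ord_F\fm_P$ for every singular point $P$ and every $F$ over $P$, then $\varepsilon(V)\ge\min(1,n/\kappa)$. This applies if $\fm_P^\kappa\subset\cJ_P$ for all $P$.
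\end{enumerate}
\end{lemma}

\begin{proof}\hfill
\begin{enumerate}
\item For each component fix a resolution $Y$ with $\cJ\cO_Y=\cO_Y(-Z)$, where $E:=Z_{\rm red}$ has simple normal crossings. Let $b$ be the largest coefficient of $Z$. The forms $dx_{i_1}\wedge\dots\wedge dx_{i_n}$ are regular on $Y$, and the pair $(Y,E)$ is log canonical. Hence $a_F\ge\ord_FE\ge j_F/b$ for every $F$ over this component.
\item Let $z$ be a local equation of $F$ and $e:=\ord_F\fm_P$. Coordinates centred at $P$ can be written as $x_i=z^ev_i$ with $v_i$ regular at the generic point of $F$. Then $dx_i=z^e(dv_i+ev_i\,dz/z)$, so $a_F\ge ne\ge nj_F/\kappa$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{tSing}
Assume that $\omega_V(n+1)$ is numerically equivalent to $\rho H$. If $V$ is invariant under a vector field $\eta$ of degree $m$ with $\eta|_V\ne0$, then
\[
\varepsilon(V)\,\rho\le m+n .
\]
\end{theorem}

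\begin{proof}
Let $V_0$ be a component on which $\eta$ does not vanish identically. We use a functorial log resolution $\pi\colon Y\to V_0$ of the ideal $\cJ\cO_{V_0}$. It has the following properties (see \cite[Theorems 3.35, 3.36 and 3.45]{Ko}, and \cite[\S4]{GKK} for the lifting of vector fields). The map $\pi$ is projective and an isomorphism over $V_0\setminus\Sing V$. We have $\cJ\cO_Y=\cO_Y(-Z)$, where $E:=Z_{\rm red}$ has simple normal crossings. Every local flow on $V_0$ which preserves $\cJ\cO_{V_0}$ lifts to $Y$.

After a local trivialization of $\cO(m-1)$, the field $\eta|_V$ is an ordinary vector field on $V$. Its flow preserves $V_0$ and $\cJ$. So it lifts to $Y$, and the lift is tangent to $E$. The local lifts agree on overlaps as twisted fields, since they agree outside $E$. We obtain a non-zero map $\Omega^1_Y(\log E)\to\cO_Y((m-1)H)$, or equivalently a non-zero map
\[
\cO_Y(L)\longrightarrow\Omega^{n-1}_Y(\log E),\qquad L:=K_Y+E-(m-1)H .
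\]
By the theorem of Bogomolov and Sommese, $L$ is not big.

Write $\varepsilon:=\varepsilon(V)$. With sums running over the components $F$ of $E$, we have $Z=\sum j_FF$ and $K_Y+E=\pi^*\omega_V+\sum(a_F-j_F)F$. Therefore $L$ is numerically equivalent to
\[
(\varepsilon\rho-m-n)H+(1-\varepsilon)(\rho H-Z)+\sum(a_F-\varepsilon j_F)F .
\]
The last summand is effective by the definition of $\varepsilon$. The sheaf $\cJ\omega_V(n+1)$ is a quotient of $\Omega^n_{\PP^N}(n+1)$ and hence globally generated, so $\rho H-Z$ is nef. The class $H$ is big on $Y$. As $L$ is not big, we must have $\varepsilon\rho-m-n\le0$.
\end{proof}

The hypothesis on $\omega_V$ holds automatically in two situations.

\subsection{Complete Intersections}

For a complete intersection of multidegree $(d_1,\dots,d_c)$ we have $\rho=\sum(d_i-1)$. Theorem~\ref{tSing} and Lemma~\ref{lEps} give:

\begin{corol}\label{cCI}
Let $V$ be a reduced complete intersection of dimension $n\ge1$ and multidegree $(d_1,\dots,d_c)$, invariant under a vector field of degree $m$ which does not vanish on all of $V$. Then
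\[
\sum_{i=1}^c(d_i-1)\le\frac{m+n}{\varepsilon(V)} .
\]
If the singularities are isolated and $\fm_P^\kappa\subset\cJ_P$ at each of them, then the right hand side is at most $(m+n)\max(1,\kappa/n)$.
\end{corol}

For $\varepsilon(V)=1$ the bound reads $d_1+\dots+d_c\le m+N$. For nodal plane curves this is the inequality of \cite{CL}.

\subsection{Local Complete Intersections of Small Codimension}

\begin{corol}\label{cLCI}
Let $V\subset\PP^N$ be a reduced local complete intersection of pure dimension $n$ and codimension $1\le c\le n-2$, with $\dim\Sing V\le n-c$. If $V$ is invariant under a vector field of degree $m$ which does not vanish on all of $V$, then
\[
\deg V\le\sum_{i=0}^c\Bigl(\frac{m+n}{\varepsilon(V)}\Bigr)^i .
\]
\end{corol}

\begin{proof}
For a local complete intersection of pure dimension $n$ one has $\pi_i(\PP^N,V)=0$ for $i\le 2n-N+1$ \cite[\S9]{FL}. Hence $H^2(V,\ZZ)=\ZZ H$, and Theorem~\ref{tSing} applies. The bundle $\cE:=\cN(-1)$ has determinant $\omega_V(n+1)$, which is numerically equivalent to $\rho H$ with $\rho\le(m+n)/\varepsilon(V)$.

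The natural map $\cO_V^{N+1}\to\cE$ is surjective outside $\Sing V$. A general linear section $S\subset V$ of dimension $c$ meets $\Sing V$ in finitely many points. So $\cE$ is generically generated by sections on every curve in $S$, and $\cE|_S$ is nef. In particular $\rho\ge0$. Schur classes of nef bundles on projective varieties are non-negative \cite[\S8.3]{La}. As in Section~\ref{sSlopes} this gives $c_i(\cE)H^{c-i}\cdot S\le\rho^i\deg V$. Formula (\ref{eSelf}) holds for any regular embedding, and intersecting it with $H^{n-c}$ we get $(\deg V)^2\le\deg V\cdot\sum_{i=0}^c\rho^i$.
\end{proof}

\subsection{Examples}

Three families show to what extent the bounds are optimal.

\begin{exam}
Let $V$ be a smooth complete intersection defined by forms $f_1,\dots,f_c$ of degree $e+1$, and let $1\le r\le n$. Contract $\partial/\partial x_0\wedge\dots\wedge\partial/\partial x_N$ with $df_1\wedge\dots\wedge df_c$ and with the differentials of $n+1-r$ general linear forms. The result is an $r$-vector field whose coefficients have degree $m=ce$. It defines a Pfaff field of rank $r$ and degree $m$ which leaves $V$ invariant. At a general point of the cone over $V$ it spans an $r$-plane which does not contain the radial vector, so the Pfaff field does not vanish on $V$. Since $\deg V=(m/c+1)^c$, the exponent $c$ in Theorem~\ref{tSmooth} cannot be lowered.
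\end{exam}

\begin{exam}\label{eScroll}
For $k\ge3$ consider the toric variety $V=\PP(\cO(k)\oplus\cO(1)^{n-1})$ over $\PP^1$, with homogeneous coordinates $u,v$ on the base and $y_1,\dots,y_n$ on the fibres. The $2n+2$ sections
\[
y_1u^k,\quad y_1u^{k-1}v,\quad y_1uv^{k-1},\quad y_1v^k,\qquad y_ju,\quad y_jv\quad(2\le j\le n)
\]
of the tautological bundle define a morphism $V\to\PP^{2n+1}$.

The open set where $y_1u^k\ne0$ is an affine space with coordinates $v/u$ and $y_ju/y_1u^k$, $j\ge2$. For $j\ge2$ the open set where $y_ju\ne0$ is an affine space with coordinates $v/u$, $y_1u^k/y_ju$ and $y_i/y_j$, $i\neq1,j$. On each of these sets every coordinate is the quotient of one of our sections by the section defining the set. The same holds with $u$ and $v$ exchanged, and these sets cover $V$. So the morphism is a closed embedding. Its image has degree $k+n-1$.

The $n$-dimensional torus of $V$ acts linearly on $\PP^{2n+1}$. For $1\le r\le n$, the exterior product of $r$ independent fundamental vector fields is a Pfaff field of rank $r$ and degree $r$. It leaves $V$ invariant and does not vanish on it. The action extends to any larger projective space. As $k$ is arbitrary, no bound for the degree of smooth invariant varieties exists when $c\ge n+1$.
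\end{exam}

\begin{exam}
Let $V\subset\PP^N$ be the cone with vertex $P=(1:0:\dots:0)$ over a smooth complete intersection in $\PP^{N-1}$ with $\rho=\sum(d_i-1)\ge n$. It is invariant under the vector field $\partial/\partial x_0$, which has degree $m=0$. At $P$ the ideal $\cJ$ is generated by forms of degree $\rho$ with no other common zero on $V$. Hence $j_F=\rho\ord_F\fm_P$ for all $F$, and $\varepsilon(V)\ge n/\rho$ by Lemma~\ref{lEps}. Theorem~\ref{tSing} gives the opposite inequality. Thus
\[
\sum_{i=1}^c(d_i-1)=\frac{m+n}{\varepsilon(V)},
\]
and the bound of Corollary~\ref{cCI} is attained for every multidegree with $\rho\ge n$.
\end{exam}

\end{document}
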